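\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\dashv$}}{\end{proof}}

\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\CH}{\ensuremath{\mathsf{CH}}}
\newcommand{\PFA}{\ensuremath{\mathsf{PFA}}}
\newcommand{\MM}{\ensuremath{\mathsf{MM}}}
\newcommand{\MMpp}{\ensuremath{\mathsf{MM}^{++}}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cT}{\mathcal{T}}
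\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\NR}{NR}

\begin{document}

\title{On forcing the proper forcing axiom at a cardinal that is not supercompact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Viale and Wei\ss\ showed that an inaccessible cardinal $\kappa$ is strongly compact if a standard iteration of length $\kappa$ forces \PFA\ and $\kappa=\omega_2$, and that it is supercompact if the iteration is also proper.
We show that the second conclusion fails without properness and that the first is sharp.
If $\kappa$ is any measurable limit of supercompact cardinals, for instance the least one, then a semiproper standard iteration of length $\kappa$ forces \MMpp\ and $\kappa=\omega_2$.
It is moreover consistent that such an iteration exists while $\kappa$ is the only measurable cardinal.
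\end{abstract}

\section{Introduction}

The classical models of the proper forcing axiom \PFA, of Martin's maximum \MM, and of its strengthening \MMpp\ are built by an iteration that turns a supercompact cardinal into $\omega_2$, see~\cite{FMS}.
Viale and Wei\ss\ proved that much of this large cardinal can be recovered from the iteration.
They call $\bP$ a \emph{standard iteration of length $\kappa$} if it is the direct limit of an iteration $\langle \bP_\alpha \mid \alpha<\kappa\rangle$ in which every $\bP_\alpha$ has size less than $\kappa$ and stationarily many $\bP_\alpha$ are direct limits.

\begin{theorem}[{\cite[Corollaries~6.6 and~6.11]{VW}}]\label{thm.VW}
Let $\kappa$ be inaccessible, and let $\bP$ be a standard iteration of length $\kappa$ that forces \PFA\ and $\kappa=\omega_2$.
Then $\kappa$ is strongly compact.
If\/ $\bP$ is proper, then $\kappa$ is supercompact.
\end{theorem}

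This is one of the main pieces of evidence on the strength of \PFA, see the recent discussion in~\cite{BLS}.
The usual iteration for \MM\ is semiproper but not proper, so the theorem leaves an obvious question: must $\kappa$ be supercompact whether or not $\bP$ is proper?

Two earlier results bear on it.
Sakai~\cite{Sakai} found an obstruction to the method of~\cite{VW}.
In the usual model of \MM, given a Woodin cardinal, stationarily many of the submodels supplied by the forcing axiom have a trace on $\omega_3$ that is not in the ground model.
There, however, $\kappa$ is supercompact in the ground model.
Goldberg~\cite[Theorem~3.13]{Goldberg} showed that a supercompact cardinal $\kappa$ need not be supercompact in an inner model with the $\kappa$-covering and $\kappa$-approximation properties.
That statement is about arbitrary inner models and does not provide an iteration.

We answer the question in the negative.

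\begin{theorem}\label{thm.A}
Let $\kappa$ be a measurable limit of strongly compact cardinals, and suppose that some forcing of size less than $\kappa$ forces \MMpp.
Then a standard iteration of length $\kappa$ forces \MMpp\ and $\kappa=\omega_2$.
If there is a supercompact cardinal below $\kappa$, then the second hypothesis holds and the iteration can be taken to be semiproper.
\end{theorem}

For limits of supercompact cardinals this is the exact converse of the first half of Theorem~\ref{thm.VW}.
It applies to the least measurable limit of supercompact cardinals, which is not even $2^\kappa$-supercompact.
One might still hope that the hypothesis of Theorem~\ref{thm.VW} yields a supercompact cardinal somewhere in the ground model, or at least a Woodin cardinal.
It does not.

\begin{theorem}\label{thm.B}
If a supercompact limit of supercompact cardinals is consistent, then so is the following: \CH\ holds, $\kappa$ is the only measurable cardinal, and a semiproper standard iteration of length $\kappa$ forces \MMpp\ and $\kappa=\omega_2$.
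\end{theorem}

The classical proof uses supercompactness to put the pointwise image $j[K]$ of a generic filter into the target model of an embedding $j$.
Strong compactness only gives a small set that covers $j[K]$.
We show that, after changing the target model above the size of this cover, $j[K]$ becomes \emph{generic} over it for a small stationary preserving forcing.
The iteration can then add a substitute for $j[K]$ by itself.
The genericity is obtained from a variant of Woodin's stationary tower~\cite{Larson}, by the method of catching antichains of Foreman, Magidor, and Shelah~\cite{FMS}.

Our theorems concern the cardinal that is collapsed to $\omega_2$.
They do not lower the consistency strength of \PFA, because their proofs use a model of \MMpp\ obtained at a smaller cardinal.

\subsection*{Notation}

We write $f[X]$ for the pointwise image of $X$, and $P_\kappa X$ for the set of subsets of $X$ of size less than $\kappa$.
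A forcing is \emph{stationary preserving} if it preserves stationary subsets of $\omega_1$.
The \emph{lottery sum} of a family of forcings generically chooses one of them and forces with it.
The letter $\chi$ denotes a sufficiently large regular cardinal.

A set $S\subset P(X)$ is \emph{stationary} if for every $F\colon X^{<\omega}\to X$ some member of $S$ is closed under $F$.
In that case, for every $w\in H_\chi$ there is $Y\prec H_\chi$ with $w\in Y$, $Y\cap X\in S$, and $|Y|\le|X|+\omega$.
Conversely, if $S,X\in Y\prec H_\chi$ and $Y\cap X\in S$, then $S$ is stationary.

We freely use the L\'evy--Solovay theorem~\cite{LS} in its usual general form: forcing of size less than $\delta$ neither creates nor destroys the measurability, strong compactness, or supercompactness of $\delta$, and embeddings with critical point $\delta$ lift to the extension.

\section{The principles \texorpdfstring{\MMpp}{MM++} and \texorpdfstring{$(\dagger)$}{(dagger)}}

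Recall that \MMpp\ is the following statement.
Given a stationary preserving forcing, $\omega_1$ dense subsets of it, and $\omega_1$ names for stationary subsets of $\omega_1$, some filter meets the dense sets and interprets the names as stationary sets.
If $\delta$ is supercompact, then a semiproper forcing of size $\delta$ forces \MMpp\ and $\delta=\omega_2$~\cite{FMS}.

It will be useful to separate the combinatorial requirement from the forcing.

\begin{definition}
A \emph{task} on a set $X$ consists of a binary relation $\le$ on $X$ and sets $E_{\xi\eta}\subset X$ for $\xi,\eta<\omega_1$.
A \emph{solution} is a set $F\subset X$ such that
\begin{itemize}
\item for all $s,t\in F$ there is $r\in F$ with $r\le s$ and $r\le t$,
\item for every $\xi<\omega_1$ the set $\{\eta<\omega_1\mid F\cap E_{\xi\eta}\neq\emptyset\}$ is stationary.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem.task}
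Suppose every task that has a solution in a stationary preserving forcing extension has a solution in $V$. Then \MMpp\ holds.
\end{lemma}
\begin{proof}
An instance of \MMpp\ for $\bQ$ gives a task on $\bQ$.
If $\xi$ is the index of a dense set $D$, put $E_{\xi\eta}=D$ for all $\eta$.
If it is the index of a name $\dot S$, put $E_{\xi\eta}=\{q\mid q\Vdash\eta\in\dot S\}$.
The generic filter is a solution in $V^{\bQ}$, and a solution in $V$ generates the required filter.
\end{proof}

The next lemma is the well known version for \MMpp\ of an argument of Woodin \cite[proof of Theorem~2.53]{Woodin}, see also~\cite{Viale}.

\begin{lemma}\label{lem.correct}
Assume \MMpp. Let $\bQ$ be stationary preserving and $w\in H_\chi$.
Then there are a transitive set $H$ of size $\omega_1$, an elementary $\sigma\colon H\to H_\chi$ with $\omega_1\cup\{w,\bQ\}\subset\sigma[H]$, and an $H$-generic $K\subset\sigma^{-1}(\bQ)$ such that every subset of $\omega_1$ that is stationary in $H[K]$ is stationary in $V$.
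\end{lemma}
\begin{proof}
Consider $\bQ*\Coll(\omega_1,H_\chi^V)$.
Let $\dot K$ name the generic for $\bQ$, and let $\dot e$ name a bijection from $\omega_1$ onto $H_\chi^V$.
Let $\dot S_\xi$ name $\dot e(\xi)^{\dot K}$ if $\dot e(\xi)$ is a $\bQ$-name whose value is a stationary subset of $\omega_1$, and $\omega_1$ otherwise.
Let $\dot{\mathcal A}$ name the pullback of $\langle H^V_\chi,\in,\dot K\rangle$ along $\dot e$, expanded by Skolem functions.

Take a filter that interprets each $\dot S_\xi$ as a stationary set $S_\xi$, and that decides all values of $\dot e$, the values of $\dot e^{-1}$ on $\omega_1\cup\{w,\bQ\}$, all values of the Skolem functions, and the elementary diagram of $\dot{\mathcal A}$.
Let $e$ be the interpretation of $\dot e$ and $Y$ its range.
Let $K'$ consist of those $e(\xi)$ for which the filter decides $\dot e(\xi)\in\dot K$ positively.
The Skolem functions ensure that $Y\prec H_\chi$ and that $K'$ is a filter on $\bQ\cap Y$ meeting every dense set in $Y$.
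They also ensure that if a member of $K'$ forces $e(\xi)$ to be stationary, then for every $\eta\in S_\xi$ some member of $K'$ forces $\eta\in e(\xi)$.
Now take the transitive collapse of $Y$.
\end{proof}

The principle $(\dagger)$ says that every stationary preserving forcing is semiproper.
It follows from \MMpp\ by~\cite{FMS}.
We need two theorems of Shelah.

\begin{theorem}[{\cite[Chapter~XIII, \S1]{Shelah}}]\label{thm.dagger}
If $\delta$ is strongly compact, then $\Coll(\omega_1,{<}\delta)$ forces $(\dagger)$.
\end{theorem}

\begin{theorem}[{\cite[Chapter~X, \S2, and Chapter~XIII, \S1]{Shelah}}]\label{thm.RCS}
Let $\gamma$ be a limit ordinal, and let $\langle\bP_\alpha,\dot\bQ_\alpha\mid\alpha<\gamma\rangle$ be a revised countable support iteration with limit $\bP_\gamma$.
Suppose that each $\bP_{\alpha+1}$ forces $|\bP_\alpha|\le\omega_1$, and that $\bP_{\beta+1}/\bP_\alpha$ is forced to be semiproper whenever $\alpha\le\beta<\gamma$ and $\alpha$ is zero or a successor.
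Then $\bP_\gamma/\bP_\alpha$ is forced to be semiproper for every such $\alpha$.
If in addition $\gamma$ is inaccessible and $|\bP_\alpha|<\gamma$ for all $\alpha<\gamma$, then $\bP_\gamma$ is the direct limit.
\end{theorem}

Observe that $\dot\bQ_\alpha$ is not required to be semiproper when $\alpha$ is a limit ordinal.

\section{Making a set generic}

In this section $\kappa$ is strongly compact and $\omega\le\nu<\kappa$.
We use the stationary tower of height $\kappa$ with one additional coordinate, which carries an arbitrary subset of $V_\nu$.

\begin{definition}
The conditions of $\bT_\nu$ are the pairs $\langle\alpha,a\rangle$ such that $\nu\le\alpha<\kappa$, $a\subset P(V_\alpha)\times P(V_\nu)$, and $\dom a$ is stationary in $P(V_\alpha)$.
A pair $\langle X,y\rangle$ \emph{satisfies} $\langle\alpha,a\rangle$ if $\langle X\cap V_\alpha,y\rangle\in a$.
We let $\langle\beta,b\rangle\le\langle\alpha,a\rangle$ if $\alpha\le\beta$ and every member of $b$ satisfies $\langle\alpha,a\rangle$.

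We say that $X'$ \emph{end extends} $X$ if $X\subset X'$ and $X'\cap V_\beta=X\cap V_\beta$ for all $\beta\in X\cap\kappa$.
\end{definition}

The following lemma adapts Woodin's argument for the stationary tower.
Strong compactness enters as in the proof of Theorem~\ref{thm.dagger}.

\begin{lemma}\label{lem.catch}
Let $D\subset\bT_\nu$ be dense.
Let $S$ be the set of all $\langle X,y\rangle\in P_\kappa V_{\kappa+1}\times P(V_\nu)$ for which there is no $X'\prec V_{\kappa+1}$ of size less than $\kappa$ such that $X'$ end extends $X$ and $\langle X',y\rangle$ satisfies a member of $D\cap X'$.
Then $\dom S$ is not stationary in $P(V_{\kappa+1})$.
\end{lemma}
\begin{proof}
Suppose it is.
Let $j\colon V\to M$ be the ultrapower by a $\kappa$-complete fine ultrafilter $U$ on $P_\kappa V_{\kappa+1}$, and let $A=[\mathrm{id}]_U$.
Then $V_\kappa\subset j[V_{\kappa+1}]\subset A\subset j(V_{\kappa+1})$ and $|A|^M<j(\kappa)$.
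In $M$, let $S^*$ be the set of all $\langle Z,y\rangle$ with $Z\subset A$ for which there is $X\subset Z$ such that
\begin{equation}\label{eq.witness}
\langle X,y\rangle\in j(S),\qquad X\cap j(\kappa)\subset\kappa,\qquad X\cap V_\kappa=Z\cap V_\kappa.
\end{equation}

\begin{claim}
In $M$, $\dom S^*$ is stationary in $P(A)$.
\end{claim}
\begin{claimproof}
Let $F=[f]_U$ map $A^{<\omega}$ to $A$.
Choose $Y\prec H_\chi$ with $U,f\in Y$ such that $X=Y\cap V_{\kappa+1}$ is in $\dom S$, say $\langle X,y\rangle\in S$.
We have $j(X)=j[X]$ and $j(y)=y$.
Let $Z\in M$ be the closure of $j(X)$ under $F$.
Every member of $Z$ is represented by a function in $Y$.
If that member lies in $V_\kappa$, then the function is constant on a set in $U$, and its constant value belongs to $Y$.
So $Z\cap V_\kappa=X\cap V_\kappa=j(X)\cap V_\kappa$, and $j(X)$ witnesses that $\langle Z,y\rangle\in S^*$.
\end{claimproof}

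Work in $M$.
Fix $\alpha$ with $\nu\le\alpha<j(\kappa)$ and an injection $e\colon A\to V_\alpha$, and put
\[
a=\{\langle x,y\rangle\mid x\subset V_\alpha,\ \langle e^{-1}[x],y\rangle\in S^*\}.
\]
By the claim $\langle\alpha,a\rangle\in j(\bT_\nu)$, so it has an extension $\langle\beta,b\rangle\in j(D)$.
Take an elementary submodel $Y$ of $j(H_\chi)$ of size less than $j(\kappa)$ that contains $e$, $j(\kappa)$, and $\langle\beta,b\rangle$, and has $Y\cap V_\beta\in\dom b$.
Choose $y$ such that $\langle Y,y\rangle$ satisfies $\langle\beta,b\rangle$.
Since $e^{-1}[Y\cap V_\alpha]=Y\cap A$, we get $\langle Y\cap A,y\rangle\in S^*$.

Let $X\subset Y\cap A$ be as in~\eqref{eq.witness}, and let $X'=Y\cap V_{j(\kappa)+1}$.
Then $X\subset X'\prec V_{j(\kappa)+1}$.
As $X\cap j(\kappa)\subset\kappa$ and $X'\cap V_\kappa=X\cap V_\kappa$, the set $X'$ end extends $X$ in the sense of $j(\kappa)$.
Finally $\langle X',y\rangle$ satisfies $\langle\beta,b\rangle\in j(D)\cap X'$.
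This contradicts $\langle X,y\rangle\in j(S)$.
\end{proof}

\begin{theorem}\label{thm.generic}
Let $Y\prec H_\chi$ have size less than $\kappa$, with $\kappa,\nu\in Y$, and let $y$ be any subset of $Y\cap V_\nu$.
Then there are a transitive set $N$, an elementary $k\colon Y\to N$, and a filter $g$, all in $V$, such that
\begin{enumerate}
\item $k$ maps $Y\cap V_\nu$ onto $V^N_{k(\nu)}$,
\item $g$ is $N$-generic for a forcing in $V^N_{k(\kappa)}$,
\item $k[y]\in N[g]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $D\in Y$ be dense in $\bT_\nu$.
The set $X=Y\cap V_{\kappa+1}$ is closed under a function that witnesses Lemma~\ref{lem.catch}.
So there is an end extension $X'\prec V_{\kappa+1}$ of $X$ of size less than $\kappa$ such that $\langle X',y\rangle$ satisfies a member of $D\cap X'$.
Put
\[
Y_1=\{f(s)\mid f\in Y \text{ is a function on } V_\kappa,\ s\in X'\cap V_\kappa\}.
\]
Since $X'\cap V_\kappa$ is closed under pairing, the Tarski--Vaught test gives $Y\prec Y_1\prec H_\chi$.
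If $f(s)\in V_\kappa$, then $f(s)\in X'$, because $f\cap V_\kappa\in X$.
Hence $Y_1\cap V_\kappa=X'\cap V_\kappa$.
So $Y_1$ end extends $Y$, has size less than $\kappa$, and $\langle Y_1,y\rangle$ satisfies a member of $D\cap Y_1$.

A condition that belongs to a model and is satisfied by it remains satisfied in all end extensions.
Repeat the step above for each dense set in $Y$, taking unions at limits, and then repeat this whole process $\omega$ times.
As $\kappa$ is regular, we obtain an end extension $Y'\prec H_\chi$ of $Y$ of size less than $\kappa$ such that
\[
g'=\{t\in\bT_\nu\cap Y'\mid \langle Y',y\rangle \text{ satisfies } t\}
\]
meets every dense set in $Y'$.
The set $g'$ is upward closed in $\bT_\nu\cap Y'$.
Suppose $\langle\alpha,a\rangle,\langle\beta,b\rangle\in g'$ with $\alpha\le\beta$, and let $c\in Y'$ be the set of members of $b$ that satisfy $\langle\alpha,a\rangle$.
Then $\langle Y'\cap V_\beta,y\rangle\in c$.
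So $\dom c$ is stationary and $\langle\beta,c\rangle$ is a common extension in $g'$.
Thus $g'$ is a filter.

Let $\pi\colon Y'\to N_0$ be the transitive collapse and $g=\pi[g']$.
Then $g$ is $N_0$-generic for $\pi(\bT_\nu)\subset V^{N_0}_{\pi(\kappa)}$.
For $s\in V_\nu$ consider the condition
\[
t(s)=\bigl\langle\nu,\{\langle x,y'\rangle\in P(V_\nu)\times P(V_\nu)\mid s\in y'\}\bigr\rangle.
\]
The function $t$ is in $Y'\cap V_\kappa$, and
\begin{equation}\label{eq.decode}
\pi[y]=\{s\in V^{N_0}_{\pi(\nu)}\mid \pi(t)(s)\in g\}.
\end{equation}

It remains to make the forcing small.
Let $U\in Y'$ be a normal measure on $\kappa$, and let $i\colon N_0\to N$ be the ultrapower by $\pi(U)$.
Evaluation at a point of $\bigcap(U\cap Y')$ embeds this ultrapower into $H_\chi$, so we may take $N$ to be transitive.
Put $k=i\circ\pi\restriction Y$.
The models $N$ and $N_0$ have the same $V_{\pi(\kappa)+1}$.
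So $\pi(\bT_\nu)\in V^N_{k(\kappa)}$ and $g$ is $N$-generic.
Since $Y'\cap V_\nu=Y\cap V_\nu$ and $i$ has critical point $\pi(\kappa)$, we have (1), and (3) follows from~\eqref{eq.decode}.
\end{proof}

\section{The iteration}

We isolate the two properties of $\kappa$ that the construction uses.
The first goes back to Menas~\cite{Menas}, see also~\cite{Lottery}.

\begin{definition}
Let $\kappa$ be inaccessible.
\begin{itemize}
\item A function $h\colon\kappa\to\kappa$ is a \emph{Menas function} if for every $\lambda\ge\kappa$ there are an elementary $j\colon V\to M$ with critical point $\kappa$ and a set $A\in M$ such that $j[\lambda]\subset A\subset j(\lambda)$ and $|A|^M\le j(h)(\kappa)$.
\item We say that $(\dagger)$ is \emph{restorable below $\kappa$} if in every extension by a forcing of size less than $\kappa$ there is a stationary preserving forcing of size less than $\kappa$ that forces $V_\kappa\models(\dagger)$.
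\end{itemize}
\end{definition}

A cardinal with a Menas function is strongly compact.
Both properties are preserved by forcing of size less than $\kappa$.

\begin{theorem}\label{thm.main}
Assume \MMpp.
Suppose that $\kappa$ has a Menas function and that $(\dagger)$ is restorable below $\kappa$.
Then a semiproper standard iteration of length $\kappa$ forces \MMpp\ and $\kappa=\omega_2$.
\end{theorem}
\begin{proof}
Let $h$ be a Menas function.
We define a revised countable support iteration $\langle\bP_\alpha,\dot\bQ_\alpha\mid\alpha<\kappa\rangle$ with $\bP_\alpha\in V_\kappa$.

Work in $V^{\bP_\alpha}$.
Consider the tasks on subsets of $h(\alpha)$ that are forced to have a solution by some stationary preserving forcing of size less than $\kappa$.
There are fewer than $\kappa$ of them.
Choose one such forcing for each, and let $\bL_\alpha$ be the lottery sum of the chosen forcings and the trivial forcing.
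Put
\[
\bQ_\alpha=\bL_\alpha*\Coll(\omega_1,|\bP_\alpha|+|\alpha|+\omega_1)*\dot\bC_\alpha,
\]
where $\dot\bC_\alpha$ names a stationary preserving forcing of size less than $\kappa$ that forces $V_\kappa\models(\dagger)$.
Then $\bQ_\alpha$ is stationary preserving, and it can be given a name in $V_\kappa$ because $\kappa$ is inaccessible.
Let $\bP=\bP_\kappa$.

\begin{claim}\label{claim.semiproper}
If $\alpha<\kappa$ is zero or a successor, then $\bP/\bP_\alpha$ is forced to be semiproper.
Moreover $\bP$ is a standard iteration and forces $\kappa=\omega_2$.
\end{claim}
\begin{claimproof}
We show by induction on $\beta\le\kappa$ that $\bP_\beta/\bP_\alpha$ is semiproper for all such $\alpha\le\beta$.
Limit steps follow from Theorem~\ref{thm.RCS}.
If $\bP_\beta/\bP_\alpha$ is semiproper, then $\bP_{\beta+1}/\bP_\alpha$ is stationary preserving and has size less than $\kappa$.
It is therefore semiproper, since $V_\kappa\models(\dagger)$ holds in $V^{\bP_\alpha}$.
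For $\alpha=0$ this last fact follows from \MMpp.

By Theorem~\ref{thm.RCS} we take a direct limit at $\kappa$, and at every inaccessible $\gamma<\kappa$ closed under $\alpha\mapsto|\bP_\alpha|$.
As $\kappa$ is Mahlo, $\bP$ is standard and hence $\kappa$-cc.
It preserves $\omega_1$ and collapses all cardinals between $\omega_1$ and $\kappa$.
\end{claimproof}

We regard $\bP$ as $\bigcup_{\alpha<\kappa}\bP_\alpha\subset V_\kappa$.
Suppose $\bP$ does not force \MMpp.
By Lemma~\ref{lem.task} there are $p\in\bP$, $\lambda\ge\kappa$, and names $\dot\cT$ and $\dot\bQ$ such that $p$ forces the following:
$\dot\cT$ is a task on $\lambda$ without a solution, and $\dot\bQ$ is a stationary preserving forcing that adds one.

Take an embedding and a set $A_0$ as in the definition of a Menas function for $\lambda$, and let $U$ be the ultrafilter on $\kappa\times P_\kappa\lambda$ derived from $\langle\kappa,A_0\rangle$.
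Thus $U$ is $\kappa$-complete, its first coordinate represents $\kappa$, it is fine in the second coordinate, and $|z|\le h(\alpha)$ for $U$-almost all $\langle\alpha,z\rangle$.

Apply Lemma~\ref{lem.correct} to the stationary preserving forcing $(\bP\restriction p)*\dot\bQ$.
We get $\sigma\colon H\to H_\chi$ whose range $Y_0$ contains $\omega_1$ as a subset, and contains the iteration, $h$, $U$, $p$, $\lambda$, and the two names as elements.
We also get an $H$-generic filter $G*K$ such that $H[G][K]$ is correct about stationary subsets of $\omega_1$.
We denote preimages under $\sigma$ by bars.
Let $\tau=\sigma^{-1}(\dot\cT)$ and $\cT=\tau^G$.
Then $\cT$ has no solution in $H[G]$, but it has a solution $F\subset\bar\lambda$ in $H[G][K]$.
By correctness, $F$ is a solution of $\cT$ in $V$.

\begin{claim}\label{claim.embedding}
In $V$ there are a transitive $N$, an elementary $j\colon H\to N$, a set $A\in N$, and an $N$-generic filter $g$ for a forcing in $V^N_{j(\bar\kappa)}$, such that
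\begin{enumerate}
\item $j$ has critical point $\bar\kappa$ and $V^N_{\bar\kappa+1}=V^H_{\bar\kappa+1}$,
\item $j[\bar\lambda]\subset A\subset j(\bar\lambda)$ and $|A|^N\le j(\bar h)(\bar\kappa)$,
\item $G$ and $j[F]$ belong to $N[g]$.
\end{enumerate}
\end{claim}
\begin{claimproof}
Choose $\langle\alpha,z\rangle\in\bigcap(U\cap Y_0)$ and put
\[
Y=\{f(\alpha,z)\mid f\in Y_0\text{ is a function on }\kappa\times P_\kappa\lambda\}.
\]
Then $Y_0\prec Y\prec H_\chi$ and $|Y|=\omega_1$.
Also $Y_0\cap\kappa\subset\alpha$, $Y_0\cap\lambda\subset z$, and $|z|\le h(\alpha)$.
The map $[f]\mapsto\sigma(f)(\alpha,z)$ is an isomorphism from the ultrapower of $H$ by $\bar U$ onto $Y$.
It sends $\bar\kappa$ to $\alpha$, and its composition with the ultrapower embedding is $\sigma$.
Since $\bar U\in H$, the ultrapower has the same $V_{\bar\kappa+1}$ as $H$, and its embedding has critical point $\bar\kappa$.

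Pick an injection $e\colon z\to h(\alpha)$ in $Y$, and a limit ordinal $\nu\in Y\cap\kappa$ above $\alpha$ and $h(\alpha)$.
Apply Theorem~\ref{thm.generic} to
\[
y=(\{0\}\times\sigma[G])\cup(\{1\}\times e[\sigma[F]])\subset Y\cap V_\nu
\]
to get $k\colon Y\to N$ and $g$.
Let $j=k\circ\sigma$ and $A=k(z)$.
On $Y\cap V_\nu$ the map $k$ agrees with the transitive collapse of $Y$.
This gives (1) and $k(\alpha)=\bar\kappa$, and (2) follows by elementarity.
Finally
\[
k[y]=(\{0\}\times G)\cup(\{1\}\times k(e)[j[F]]),
\]
and $k(e)\in N$ is injective. This gives (3).
\end{claimproof}

By (1), stage $\bar\kappa$ of the iteration $j(\bar\bP)$ is the direct limit $\bar\bP$, the filter $G$ is $N$-generic for it, and $N[G]$ and $H[G]$ have the same subsets of $\omega_1$.

In $N[G]$ we define a task $\cT^*$ on $A$.
Let $s\le^*t$ if some condition in $G$ forces, with respect to $j(\bar\bP)$, that $s\le t$ holds in $j(\tau)$.
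Likewise let $s\in E^*_{\xi\eta}$ if some condition in $G$ forces that $s\in E_{\xi\eta}$ holds in $j(\tau)$.

\begin{claim}\label{claim.available}
In $N[G]$, some stationary preserving forcing of size less than $j(\bar\kappa)$ forces that $\cT^*$ has a solution.
\end{claim}
\begin{claimproof}
The embedding $j$ fixes the members of $G$ and the countable ordinals.
So $s\le t$ in $\cT$ implies $j(s)\le^*j(t)$, and $s\in E_{\xi\eta}$ in $\cT$ implies $j(s)\in E^*_{\xi\eta}$.
Hence $j[F]$ is a solution of $\cT^*$ in $V$.
Stationarity is downward absolute, so it is a solution in $N[g]$.

Let $S\subset\omega_1$ be stationary in $N[G]$.
Then it is stationary in $H[G]$, hence in $H[G][K]$, hence in $V$, and hence in $N[g]$.

The forcings for $G$ and $g$ both belong to $V^N_{j(\bar\kappa)}$, which is a model of \ZFC, and $G\in N[g]$.
So $N[g]$ is a generic extension of $N[G]$ by a quotient forcing of size less than $j(\bar\kappa)$.
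Some condition of the quotient forces both that $\cT^*$ has a solution and that all stationary subsets of $\omega_1$ from $N[G]$ remain stationary.
Restrict the quotient to that condition.
\end{claimproof}

By (2), $\cT^*$ is isomorphic in $N[G]$ to a task on a subset of $j(\bar h)(\bar\kappa)$.
By Claim~\ref{claim.available} and the definition of the iteration, one of the summands of the lottery at stage $\bar\kappa$ of $j(\bar\bP)$ adds a solution $F^*$ of $\cT^*$.
In some generic extension of $V$, let $G^*\subset j(\bar\bP)$ be an $N$-generic filter that extends $G$ and chooses this summand.
The remaining forcing is stationary preserving by Claim~\ref{claim.semiproper}, so $F^*$ is still a solution of $\cT^*$ in $N[G^*]$.

Since $G\subset G^*$, the relation and the sets of $\cT^*$ are contained in those of $j(\tau)^{G^*}$.
Therefore $F^*$ is a solution of $j(\tau)^{G^*}$ in $N[G^*]$.
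But $j[G]=G\subset G^*$, so $j$ lifts to an elementary embedding of $H[G]$ into $N[G^*]$, and the lift sends $\cT$ to $j(\tau)^{G^*}$.
Thus $\cT$ has a solution in $H[G]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.A}]
Let $\bS$ have size less than $\kappa$ and force \MMpp, and work in $V^{\bS}$.
There $\kappa$ is still a measurable limit of strongly compact cardinals.
By Theorem~\ref{thm.dagger}, $(\dagger)$ is restorable below $\kappa$.

Let $h(\alpha)$ be the least strongly compact cardinal above $\alpha$.
We recall Menas's argument that $h$ is a Menas function.
Let $j_0\colon V^{\bS}\to M_0$ be the ultrapower by a normal measure on $\kappa$, and let $\mu=j_0(h)(\kappa)$.
Given $\lambda\geq\kappa$, let $i\colon M_0\to M$ be the ultrapower by a $\mu$-complete fine ultrafilter of $M_0$ on $P_\mu j_0(\lambda)$, and let $j=i\circ j_0$.
The set represented by the identity contains $j[\lambda]$, and its size in $M$ is less than $i(\mu)=j(h)(\kappa)$.

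Let $\bP$ be given by Theorem~\ref{thm.main}.
Back in $V$, there is a club of $\gamma<\kappa$ above $|\bS|$ that are forced to be closed under $\alpha\mapsto|\dot\bP_\alpha|$.
At its inaccessible points $\bS*\dot\bP_\gamma$ is a direct limit.
So $\bS*\dot\bP$ is a standard iteration.
If there is a supercompact cardinal below $\kappa$, then $\bS$ exists and can be chosen semiproper, and then $\bS*\dot\bP$ is semiproper.
\end{proof}

\begin{corollary}
For an inaccessible limit $\kappa$ of supercompact cardinals the following are equivalent.
\begin{enumerate}
\item $\kappa$ is measurable.
\item $\kappa$ is strongly compact.
\item A standard iteration of length $\kappa$ forces \PFA\ and $\kappa=\omega_2$.
\item A semiproper standard iteration of length $\kappa$ forces \MMpp\ and $\kappa=\omega_2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{thm.A} shows that (1) implies (4), and Theorem~\ref{thm.VW} shows that (3) implies (2).
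The implications from (4) to (3) and from (2) to (1) are immediate.
\end{proof}

If $\kappa$ is the least measurable limit of supercompact cardinals, then the limits of supercompact cardinals form a club in $\kappa$ without measurable points.
So $\kappa$ is not $2^\kappa$-supercompact.
Hence ``proper'' cannot be weakened to ``semiproper'' in Theorem~\ref{thm.VW}, even if \PFA\ is strengthened to \MMpp.

\section{The least measurable cardinal}

To prove Theorem~\ref{thm.B} we destroy the measurable cardinals below $\kappa$, in such a way that strongly compact cardinals of $V_\kappa$ can be brought back by small forcing.
We combine Magidor's method of nonreflecting stationary sets, as presented in~\cite{AC}, with the idea of resurrecting a large cardinal by adding a subset to it, which goes back to Kunen~\cite{Kunen}.
For standard facts on Easton supports and on lifting embeddings we refer to~\cite{Cummings}.
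A forcing is \emph{$\tau$-strategically closed} if the player who moves at even and limit stages has a winning strategy in the usual game of length $\tau$.

We begin with the usual construction of generics, in a form that we can use twice.

\begin{lemma}\label{lem.lift}
Suppose $2^\delta=\delta^+$, $j_0\colon V\to M_0$ is the ultrapower by a normal measure on $\delta$, and $\mu\in(\delta,j_0(\delta)]$ is supercompact in $M_0$.
Let $\lambda$ be a singular strong limit cardinal with $\cf\lambda>\delta^+$.
Let $i\colon M_0\to M$ be the ultrapower by a normal fine measure of $M_0$ on $P_\mu\lambda$, and let $j=i\circ j_0$.
\begin{enumerate}
\item We have $j[\lambda]\subset i[\lambda]\in M$, and $|i[\lambda]|^M=\lambda<i(\mu)$.
\item Let $G$ be $V$-generic for a forcing contained in $V_\delta$.
In $M[G]$, let $\bS_1$ be $\delta^+$-strategically closed of size at most $j_0(\delta)$, and let it force that $\dot\bS_2$ is $\lambda^+$-strategically closed of size at most $j(\delta)$.
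Then every condition of $\bS_1*\dot\bS_2$ belongs to an $M[G]$-generic filter in $V[G]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $j_0(\lambda)=\lambda$, which gives (1).
In $M_0$ we have $\lambda^{<\mu}=\lambda$, and $2^\lambda=\lambda^+$ by Solovay's theorem on singular cardinals above a strongly compact cardinal.

Both $M_0[G]$ and $M[G]$ are closed under $\delta$-sequences in $V[G]$.
Counted in $V[G]$, there are at most $|j_0(2^\delta)|=\delta^+$ subsets of $\bS_1$ in $M_0[G]$.
So by following the strategy we can build an $M_0[G]$-generic $H_1\subset\bS_1$ in $V[G]$.
The model $M[G][H_1]$ is closed under $\lambda$-sequences in $M_0[G][H_1]$.
Counted in the latter model, it contains at most $|i(j_0(2^\delta))|\le 2^\lambda=\lambda^+$ subsets of $\bS_2$.
So there we can build an $M[G][H_1]$-generic filter on $\bS_2$.
Both constructions can start below any condition.
\end{proof}

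Apter~\cite{Apter} showed that one can force every supercompact cardinal $\delta$ to remain supercompact and to become indestructible under $\delta$-directed closed forcing.
Do this over a model with a supercompact limit of supercompact cardinals.
Let $\kappa$ be the least measurable limit of indestructible supercompact cardinals, and let $\Sigma$ be the set of those below $\kappa$.
Force with $\Add(\kappa^+,1)$, and cut the universe at the first inaccessible above $\kappa$, if there is one.
We obtain a model $V_0$ in which
\begin{itemize}
\item $\kappa$ is measurable, $2^\kappa=\kappa^+$, and there is no inaccessible above $\kappa$,
\item $\Sigma$ is an unbounded subset of $\kappa$ consisting of indestructible supercompact cardinals,
\item no limit point of $\Sigma$ below $\kappa$ is measurable, so none belongs to $\Sigma$.
\end{itemize}

For regular $\rho<\alpha$ with $\alpha$ inaccessible, let $\NR(\alpha,\rho)$ be the forcing that adds, by initial segments, a nonreflecting stationary subset of $\alpha$ consisting of ordinals of cofinality $\rho$.
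It has size $\alpha$, and it is $\rho$-directed closed and $\alpha$-strategically closed.

Let $\delta_0=\min\Sigma$.
For $\delta\in\Sigma-\{\delta_0\}$ let $\delta^-=\sup(\Sigma\cap\delta)<\delta$.
Let $\bB_\delta$ be the Easton support iteration of length $\delta$ whose nontrivial stages are the following $\alpha\in(\delta^-,\delta)$, where large cardinal properties refer to $V_0$.
\begin{itemize}
\item If $\alpha$ is measurable, we force with $\NR(\alpha,(\delta^-)^+)$.
\item If $\alpha$ is a nonmeasurable inaccessible limit of measurable cardinals, we force with $\Add(\alpha,1)$.
\item If $\delta^-\in\Sigma$ and $\alpha=(\delta^-)^+$, we force with $\Add(\alpha,1)$.
\end{itemize}
Thus $\bB_\delta\subset V_\delta$ is $(\delta^-)^+$-directed closed.
Let $\bR$ be the Easton support product of the $\bB_\delta$.
Let $G\subset\bR$ be generic and put $V_1=V_0[G]$.
We write $G_\delta$, $G_{<\delta}$, $G_{>\delta}$, and so on for the factors of $G$.

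\begin{lemma}\label{lem.menas}
In $V_1$, the function $h(\alpha)=\min(\Sigma-(\alpha+1))$ is a Menas function for $\kappa$.
\end{lemma}
\begin{proof}
Use Lemma~\ref{lem.lift} in $V_0$ with $\delta=\kappa$, $\mu=j_0(h)(\kappa)$, and $\lambda$ arbitrarily large.
The least member of $j(\Sigma)$ that is not below $\kappa$ is $i(\mu)=j(h)(\kappa)$.
So $j(\bR)=\bR\times\bB\times\bR'$, where $\bB$ is the factor indexed by $i(\mu)$, and $\bR'$ is $i(\mu)^+$-closed in $M$.

There are no inaccessibles above $j_0(\kappa)$ in $M_0$, and $M$ is closed under $\lambda$-sequences in $M_0$.
So $\bB$ has no nontrivial stage in $(j_0(\kappa),\lambda]$, and it factors as in Lemma~\ref{lem.lift}(2).
That lemma, applied with trivial $G$, gives $M$-generic filters $H\subset\bB$ and $H'\subset\bR'$ in $V_0$.
They are mutually generic because $\bR'$ adds no subsets of $\bB$.
Since $G$ is $V_0$-generic, $G\times H\times H'$ is $M$-generic.
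As $j$ fixes the conditions of $\bR$, it lifts in $V_1$ to an embedding of $V_1$ into $M[G\times H\times H']$.
Lemma~\ref{lem.lift}(1) provides the cover.
\end{proof}

In particular $\kappa$ is inaccessible in $V_1$ and in all intermediate models.

In the next proof we use the gap forcing theorem of Hamkins~\cite{Gap}:
a nontrivial forcing of size less than $\gamma$, followed by a $(\gamma+1)$-strategically closed forcing, creates no new measurable cardinals above $\gamma$.

\begin{lemma}\label{lem.nomeasurables}
Let $\delta\in\Sigma$.
In $V_0[G_{>\delta}]$, $\delta$ is supercompact, $2^\delta=\delta^+$, and there is no measurable cardinal in $(\delta,\kappa)$.
\end{lemma}
\begin{proof}
The forcing is $\delta^+$-directed closed and adds a Cohen subset of $\delta^+$.
This gives the first two assertions.
For the rest of the proof we omit all factors with index at most $\delta$ from the notation.
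Suppose $\beta\in(\delta,\kappa)$ is measurable in $W=V_0[G]$.
Then $\beta$ is Mahlo in $V_0$.

First let $\beta$ be a limit point of $\Sigma$.
The factors above $\beta$ add no subsets of $2^\beta$ to $V_0[G_{<\beta}]$, so this model has a measure $U$ on $\beta$.
The product below $\beta$ is a standard iteration of length $\beta$.
So it has the $\beta$-approximation property by~\cite[Lemma~5.2]{VW}:
a subset of $V_0$ in the extension belongs to $V_0$ if its intersection with every set of $V_0$ of size less than $\beta$ does.
On any family of fewer than $\beta$ sets, $U$ agrees with a principal ultrafilter.
Hence $U\cap V_0\in V_0$, and $\beta$ is measurable in $V_0$.
This contradicts the choice of $\kappa$.

Next let $\varepsilon^-<\beta<\varepsilon$ for some $\varepsilon\in\Sigma$.
The factors above $\varepsilon$ add no subsets of $\varepsilon$, and the product below $\varepsilon$ has size less than $\beta$.
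So $\beta$ is measurable in $V_0[G_\varepsilon]$.
If $\beta$ is measurable in $V_0$, then stage $\beta$ adds a nonreflecting stationary subset of $\beta$, and later stages add no subsets of $\beta$.
This is impossible.
So $\beta$ is not measurable in $V_0$.
By the gap forcing theorem, $\bB_\varepsilon$ has no nontrivial stage below $\beta$.
But then stage $\beta$ is trivial too and $\bB_\varepsilon$ adds no subsets of $2^\beta$, a contradiction.

Finally let $\beta\in\Sigma$.
Let $k\colon W\to M[k(G)]$ be the ultrapower by a measure on $\beta$, where $M=\bigcup_\xi k(V_\xi^{V_0})$.
In $M$, $\beta$ is an inaccessible limit of measurable cardinals.
So stage $\beta$ of $k(\bB_\beta)$ is nontrivial, and $k(G)$ provides a subset of $\beta$ that is in $W$ but not in $M[G_{\le\beta}]$.
On the other hand, every subset of $\beta$ in $W$ is the value under $G_{\le\beta}$ of a name $x\in V_0$ with $x\subset V_\beta$.
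Such a name is in $M$, since $x=k(x)\cap V_\beta$.
This is again a contradiction.
\end{proof}

\begin{lemma}\label{lem.restorable}
In $V_1$, $(\dagger)$ is restorable below $\kappa$.
\end{lemma}
\begin{proof}
Let $\delta\in\Sigma-\{\delta_0\}$, and let $W$ be the $V_\kappa$ of $V_0[G_{>\delta}]$.
By Lemma~\ref{lem.nomeasurables}, $W$ is a model of \ZFC\ in which $\delta$ is supercompact, $2^\delta=\delta^+$, and there is no measurable cardinal above $\delta$.
Let $\mathbb A$ be $\Add(\delta,1)$ as computed in $W[G_\delta]$.

\begin{claim}
If $c\subset\mathbb A$ is generic, then $\delta$ is strongly compact in $W[G_\delta*c]$.
\end{claim}
\begin{claimproof}
Use Lemma~\ref{lem.lift} in $W$ with a normal measure of Mitchell order $0$, with $\mu=j_0(\delta)$, and with $\lambda$ arbitrarily large.
In $M$, $\delta$ is a nonmeasurable inaccessible limit of measurable cardinals.
There are no measurable cardinals of $M$ in $(j_0(\delta),\lambda]$, because there are none in $M_0$.
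Therefore
\[
j(\bB_\delta*\dot{\mathbb A})=\bB_\delta*\dot{\mathbb A}*\dot\bS_1*\dot\bS_2.
\]
Here $\dot\bS_1$ consists of the stages in $(\delta,j_0(\delta)]$, and $\dot\bS_2$ consists of the stages above $\lambda$ followed by $\Add(j(\delta),1)$.
Note that $\bigcup c$ is a condition in this last forcing.
Lemma~\ref{lem.lift}(2) gives, in $W[G_\delta*c]$, an $M[G_\delta*c]$-generic filter on $\bS_1*\dot\bS_2$ containing it.
So $j$ lifts to $W[G_\delta*c]$.
By Lemma~\ref{lem.lift}(1), the lift witnesses that $\delta$ is $\lambda$-strongly compact.
\end{claimproof}

Now let $\bS\in V_\kappa^{V_1}$ be a forcing and let $K\subset\bS$ be $V_1$-generic.
Choose $\delta\in\Sigma-\{\delta_0\}$ so large that $\bS\in V_0[G_{<\delta}]$ and $\bS$ has rank less than $\delta$.
Let $c\subset\mathbb A$ be $V_1[K]$-generic.
The $V_\kappa$ of $V_1[K][c]$ is $W[G_\delta*c][G_{<\delta}*K]$.
This is an extension of $W[G_\delta*c]$ by a forcing of size less than $\delta$, so $\delta$ is strongly compact in it.
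Each of its bounded subsets of $\delta$ has a name of size less than $\delta$ for the small forcing, and this name is in $W[G_\delta]$ by the closure of $\mathbb A$.
So over $V_1[K]$ the forcing $\mathbb A$ adds no subsets of $\omega_1$.
Hence $\mathbb A*\Coll(\omega_1,{<}\delta)$ is stationary preserving in $V_1[K]$, and it forces $V_\kappa\models(\dagger)$ by Theorem~\ref{thm.dagger}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.B}]
By Lemma~\ref{lem.nomeasurables}, in $V_1=V_0[G_{>\delta_0}]$ the cardinal $\delta_0$ is supercompact and there is no measurable cardinal in $(\delta_0,\kappa)$.
Let $V_2$ be an extension of $V_1$ by a forcing of size $\delta_0$ in which \MMpp\ holds and $\delta_0=\omega_2$.
Then $\kappa$ is the only measurable cardinal of $V_2$.
By Lemmas~\ref{lem.menas} and~\ref{lem.restorable}, $V_2$ satisfies the hypotheses of Theorem~\ref{thm.main}.

Let $\bP$ be the iteration constructed there, with $\dot\bC_0$ chosen as in the proof of Lemma~\ref{lem.restorable}.
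Its first step $\bP_1$ has size less than $\kappa$ and ends with a L\'evy collapse, so it forces \CH.
In $V_2^{\bP_1}$, $\kappa$ is still the only measurable cardinal.
By Claim~\ref{claim.semiproper}, $\bP/\bP_1$ is a semiproper standard iteration of length $\kappa$ in this model, and it forces \MMpp\ and $\kappa=\omega_2$.
\end{proof}

\section{Conclusion}

The gap between the two halves of Theorem~\ref{thm.VW} is real.
A proper standard iteration can force \PFA\ only at a supercompact cardinal, whereas a semiproper one can force \MMpp\ at the least measurable cardinal.

We have not characterized the cardinals at which a standard iteration forces \PFA.
In particular, we have not decided whether every strongly compact cardinal is one of them.
Theorem~\ref{thm.main} uses three things beyond strong compactness.
The Menas function lets the iteration anticipate the size of the cover.
The restorability of $(\dagger)$ carries it through limit stages.
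Finally, \MMpp\ in the ground model supplies the small model $H$ together with a generic that is correct about stationary sets.
The last of these seems the most interesting.
If the corresponding hypothesis could be dropped from Theorem~\ref{thm.A}, then \MMpp\ would be consistent relative to a measurable limit of strongly compact cardinals.

\end{document}
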